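\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ft}{\mathbf{t}}
\newcommand{\cut}{{\rm cut}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\val}{{\rm val}}
\newcommand{\cpc}{{\rm cap}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A majorizing measure theorem for cut-trees:\\ height, compactness and Gromov-Hausdorff-Prokhorov convergence for arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to universal constants, the height of the cut-tree of an arbitrary finite or continuum tree, with arbitrary masses and cutting rates. The answer is a deterministic chaining functional of the tree, which has a dual description as a capacity. We deduce a necessary and sufficient condition for a cut-tree to be compact, and a necessary and sufficient condition for the cut-trees of a convergent sequence of fragmentations to converge in the Gromov-Hausdorff-Prokhorov sense. No branching property or self-similarity is assumed. For finite trees, the functional can be computed up to a constant factor in deterministic polynomial time.

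\emph{AMS 2020 subject classifications: Primary 60C05, 60G17; Secondary 05C05, 60F17.}
\end{abstract}

\section{Introduction}

Let $\ft$ be a finite tree whose vertices carry weights $w_v\ge0$. Write $W>0$ for the total weight and $N$ for the number of vertices of positive weight.
\begin{itemize}
\item The \emph{splitting rule} removes one vertex, chosen with probability proportional to its weight. It is then applied independently in each remaining component of positive weight, until no weight is left. The \emph{cut-tree} $\cut(\ft)$ has as internal nodes the $N$ components to which the rule is applied, with $\ft$ as its root. The children of a component are its fragments of positive weight and a leaf of mass $w_v/W$, which stands for the vertex $v$ removed from it.
\end{itemize}
The height $\hgt(\cut(\ft))$ is thus the largest number of cuts needed to remove a vertex, counting only cuts in its own component. Up to conventions about leaves, this construction covers the following models.
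\begin{itemize}
\item The \emph{edge rule} of Meir and Moon \cite{MM} puts weight 1 on the midpoint of every edge and no weight elsewhere. For a path, the cut-tree is a random binary search tree, whose height was found by Devroye \cite{Dev}. Bertoin \cite{Ber12,Ber15} obtained scaling limits in the Gromov-Hausdorff-Prokhorov (GHP) sense for Cayley trees and random recursive trees. Bertoin and Miermont \cite{BM} proved Gromov-Prokhorov (GP) convergence for conditioned Galton-Watson trees of finite variance and raised the question of stronger topologies. Berzunza \cite{Berz} proved GP convergence for trees of small height.
\item Dieuleveut \cite{Die} took $w_v=k_v$, the number of children of $v$, and obtained GP limits for Galton-Watson trees. He and Winkel \cite{HW} took $w_v=(k_v-1)^+$ and conditioned on the number of leaves. Their cut-tree is a Markov branching tree, and they derived GHP convergence from the criterion of Haas and Miermont \cite{HM}.
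\item Broutin and Wang \cite{BW} took $w=p$ on a $p$-tree. Their version of the cut-tree is again a $p$-tree, so it converges whenever the original tree does.
\end{itemize}
Addario-Berry, Dieuleveut and Goldschmidt \cite{ADG} constructed cut-trees of general real trees, and equipped them with measures under a compactness assumption.

All of the GHP results above rest on an exact distributional property of the model. GP convergence concerns typical points, whose mean height in the cut-tree is given by a formula of Janson \cite{Jan}. Compactness and GHP convergence concern all points at once. Our aim is to describe the largest height for \emph{every} tree.

We treat finite and continuum trees together. Adapting \cite{LVW}, we call $\cT=(T,\mu,\ell)$ a \emph{bi-measure tree} if $T$ is a complete separable real tree, $\mu$ is a finite Borel measure, and $\ell$ is a $\sigma$-finite Borel measure that is finite on every arc $[x,y]$. Atoms are allowed. Cuts arrive as a Poisson process $\Pi$ on $T\times(0,\infty)$ with intensity $\ell(dz)dt$. Set
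$$\tau(x,y)=\inf\{t\colon(z,t)\in\Pi,\ z\in[x,y]\},\qquad T(x,t)=\{y\colon\tau(x,y)>t\},$$
$$\delta(x,t)=\int_0^t\mu(T(x,r))dr,\qquad H_s=\sup_{x\in T}\int_s^\infty\mu(T(x,t))dt,\qquad H=H_0.$$
In the cut-tree $\cut(\cT)$, whose definition we recall in Section \ref{seccut}, the point $x$ has height $\delta(x,\infty)$, and $H$ is the total height. A weighted finite tree corresponds to $(\ft,w,w)$, where $w$ also denotes the measure with an atom $w_v$ at each vertex $v$.

Mean heights do not control $H$. For instance, take a star with countably many arms of unit $\ell$-length, and give the $i$th tip an atom $2^{-i}$ under both $\ell$ and $\mu$. Then $\bE\delta(x,\infty)\le2$ for all $x$, but $H$ dominates infinitely many independent standard exponential variables. The right functional has to weigh the gain from an unlikely event against the number of places where it can occur. We define it as follows.
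\begin{itemize}
\item A \emph{plan} is a pair $(x,\sigma)$, where $x\in T$ and $\sigma=\max_{i\le k}t_i1_{[x,y_i]}$ for finitely many $y_i\in T$ and $t_i\in[0,\infty)$. Its level sets $S_t=\{\sigma>t\}$ form a decreasing family of subtrees.
\item Its \emph{cost} on $U\subseteq T$ is $|\sigma|_U=\int_U\sigma\,d\ell$, and $|\sigma|=|\sigma|_T$. Its \emph{value} after time $s\ge0$ is
$$\val_s(x,\sigma)=\int_s^\infty\mu\left\{y\colon\ell([x,y]\setminus S_t)\le1/t\right\}dt.$$
\item An \emph{admissible sequence} consists of sets $A_0\subseteq A_1\subseteq\cdots\subseteq T$ with $\#A_j\le2^{2^j}$. Let $K_j(x)=\{y\colon[x,y]\cap A_j=\emptyset\}$ be the component of $x$ in $T\setminus A_j$, which is empty if $x\in A_j$. A plan $(x,\sigma)$ is \emph{affordable} for $(A_j)$ if
$$|\sigma|_{T\setminus K_j(x)}\le2^j\qquad\mbox{for all }j\ge0.$$
\end{itemize}
A plan describes the event that no point $z$ is cut before time $\sigma(z)$. This event has probability $e^{-|\sigma|}$, and given the event, the mean of $\delta(x,\infty)$ is comparable to $\val_0(x,\sigma)$. We set
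\begin{align*}
\gamma_s(\cT)&=\inf_{(A_j)\ {\rm admissible}}\ \sup_{(x,\sigma)\ {\rm affordable}}\val_s(x,\sigma),\\
\cpc_s(\cT)&=\sup\left\{\int\val_s\,d\nu\colon\ \iint e^{|\sigma\wedge\sigma'|}\,\nu(dx,d\sigma)\,\nu(dx',d\sigma')\le2\right\},
\end{align*}
where $\nu$ ranges over finitely supported probability measures on plans. We write $\gamma=\gamma_0$ and $\cpc=\cpc_0$. Both functionals are deterministic and take values in $[0,\infty]$.

Throughout, $C$ and $c$ denote positive universal constants, which may change from line to line. We compare $H_s$, $\gamma_s$ and $\cpc_s$ in three steps, valid for every bi-measure tree.
\begin{enumerate}
\item $\bP(H>C\gamma)\le\frac12$, and $\bP\big(H_{Cs^2}>C(\gamma_s+\mu(T)/s)\big)\le\frac12$ for $s\ge1$, by chaining.
\item $\gamma_{Cs}\le C\,\cpc_s$ for $s\ge0$, by a greedy selection of plans.
\item $\cpc_s\le4\|H_s\|_2$ for $s\ge0$, by a second moment computation.
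\end{enumerate}
They lead to our main result.

\begin{thm}\label{thmheight}
For every bi-measure tree $\cT$, the three quantities
$$\bE[\hgt(\cut(\cT))],\qquad\gamma(\cT),\qquad\cpc(\cT)$$
are within a universal constant factor of each other. Moreover, for all integers $k\ge1$ and all $h>0$,
$$\bP(H>Ck\gamma)\le2^{-k}\qquad\mbox{and}\qquad\bP(H\le h)\le Ch/\gamma.$$
\end{thm}

So any admissible sequence gives an upper bound for the height, any measure $\nu$ gives a lower bound, and both methods are always sharp up to constants.

\begin{cor}\label{corfinite}
For every weighted finite tree, with $\gamma=\gamma(\ft,w,w)$,
$$c\gamma-\log N\le\bE[\hgt(\cut(\ft))]\le C\gamma.$$
For the edge rule, the term $\log N$ can be omitted. For rational weights, a deterministic algorithm computes a number in $[\gamma,C\gamma]$ in time polynomial in the size of the input.
\end{cor}

\begin{thm}\label{thmcompact}
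If $\gamma(\cT)<\infty$, then $\cut(\cT)$ is a.s.\ bounded, and otherwise it is a.s.\ unbounded. If $\gamma_s(\cT)\to0$ as $s\to\infty$, then $\cut(\cT)$ is a.s.\ compact, and otherwise it is a.s.\ not compact.
\end{thm}

Now let $\cT_n$, $n\ge1$, and $\cT$ be random bi-measure trees of total mass 1. We assume that each $\cT_n$ takes countably many values and has a compact cut-tree, as in all the discrete models above. In each tree, let $\xi_1,\xi_2,\ldots$ be independent samples from the mass measure. We say that \emph{the fragmentations converge} if $\tau(\xi_1,\xi_2)<\infty$ a.s.\ in $\cT$ and
\begin{equation}\label{fragconv}
(\tau_n(\xi_i,\xi_j))_{i<j}\longrightarrow(\tau(\xi_i,\xi_j))_{i<j}\quad\mbox{in finite-dimensional distributions.}
\end{equation}
For the edge rule, (\ref{fragconv}) follows from GP convergence of the trees themselves, see Section \ref{secvol}. For Galton-Watson trees, see \cite[Lemma 2]{BM} and \cite[Propositions 2.5 and 4.1]{Die}.

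\begin{thm}\label{thmconv}
Suppose that the fragmentations converge. Then the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\cut(\cT)$ is a.s.\ compact, and $\cut(\cT_n)\to\cut(\cT)$ in distribution in {\rm GHP}.
\item[\rm(ii)] $\displaystyle\lim_{s\to\infty}\limsup_{n\to\infty}\bP(\gamma_s(\cT_n)>\eps)=0$ for all $\eps>0$.
\end{enumerate}
The convergence in {\rm(i)} then holds jointly with any convergence that holds jointly with {\rm(\ref{fragconv})}.

If $\cT_n=(\ft_n,w/W_n,w/a_n)$ for weighted finite trees with $N_n\to\infty$ and $(a_n/W_n)\log N_n\to0$ in probability, then $\cut(\cT_n)$ may be replaced in {\rm(i)} by $(a_n/W_n)\cut(\ft_n)$.
\end{thm}

For any tree model and any splitting rule of the above kind, this turns the problem of GHP convergence into a geometric question about the uncut tree. We do not evaluate $\gamma_s$ for the Galton-Watson models here. We illustrate the criterion by a condition that uses no branching structure. For a tree with unit edge lengths, let $V(r)$ be the largest number of edge midpoints in a closed ball of radius $r$.

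\begin{cor}\label{corvol}
Consider the edge rule.
\begin{enumerate}
\item[\rm(a)] If $\ft$ has $N$ edges and $V(r)\le rf(r)$ for all $r\ge1$, with $f$ non-decreasing, then
$$\bE[\hgt(\cut(\ft))]\le C\int_1^\infty\min\{N,rf(r)\}\frac{dr}{r^2}.$$
\item[\rm(b)] Let $\ft_n$ be random trees with $N_n$ edges, and let $a_n\to\infty$. Suppose that $\ft_n/a_n$, with the uniform measure on its edges, converges in distribution in {\rm GP} to a real tree $\cT$, on which we take $\ell$ to be the length measure. Suppose also that for some $\eta>0$ the variables
$$Z_n=\sup_{r\ge1}\frac{V_n(r)}{N_n(r/a_n)^{1+\eta}}$$
are tight. Then $\cut(\cT)$ is a.s.\ compact, and $(a_n/N_n)\cut(\ft_n)\to\cut(\cT)$ in distribution in {\rm GHP}, jointly with the convergence of the trees.
\end{enumerate}
\end{cor}

In Example \ref{exust} we check the tightness condition for the planar uniform spanning tree.

Admissible sequences and the form of Theorem \ref{thmheight} come from Talagrand's majorizing measure theorem for Gaussian processes \cite{Tal87,Tal21}. Corollary \ref{corfinite} is an analogue of the theorem of Ding, Lee and Peres \cite{DLP} on cover times. We use neither result, since $\delta(x,\infty)$ is a non-linear function of the cutting times and we have no Gaussian process to compare it with. The functional $\cpc$ is modelled on Lyons's capacity criterion \cite{Lyo} and on the exponential intersection tails of Benjamini, Pemantle and Peres \cite{BPP}, and Step 3 is their type of second moment argument. The main work is in Steps 1 and 2.

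Section \ref{secprel} collects basic facts and deduces the three theorems from the three steps, which we prove in Section \ref{secsteps}. Section \ref{secvol} proves Corollary \ref{corvol}, and Appendix \ref{appalg} gives the algorithm.

\section{Preliminaries}\label{secprel}

\subsection{The cut-tree of a bi-measure tree}\label{seccut}

We have $\tau(x,z)\ge\tau(x,y)\wedge\tau(y,z)$, and $\tau(x,z)\ge\tau(x,y)$ for $z\in[x,y]$. Hence $T(x,t)$ is connected, and $T(x,t)=T(y,t)$ for $t<\tau(x,y)$.

Fix a countable set $D\subseteq T$ that contains the atoms of $\mu$ and meets every non-degenerate arc. Every connected set of positive mass meets $D$. If $y\in D\cap T(x,t)$, then $x$ and $y$ have the same components up to time $t$. The supremum defining $H_s$ may therefore be taken over $x\in D$, and $H_s$ is measurable.

Following \cite{BM,ADG}, we equip $T\times[0,\infty)$ with the pseudo-distance
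\begin{equation}\label{dist}
\Delta((x,t),(y,u))=\delta(x,t)+\delta(y,u)-2\delta(x,t\wedge u\wedge\tau(x,y)),
\end{equation}
and let $\cut(\cT)$ be the completion of the quotient space. This is a separable real tree of height $H$, rooted at the common class of the points $(x,0)$. If $H<\infty$, then $(x,t)$ has a limit $(x,\infty)$ as $t\to\infty$. We give $\cut(\cT)$ the image of $\mu$ under $x\mapsto(x,\infty)$. This map is Borel, since its distance to any fixed point is a Borel function of $x$.

Suppose that $\mu(T)=1$. Almost surely, every component of positive mass at a rational time contains a sample $\xi_i$. So the points $(\xi_i,t)$ are dense, and our definition agrees with the definition by sampling in \cite{BM}. We use the pointed GP and GHP topologies as in \cite{HW,Mie}.

Let $Y_s$ be the closure of $\{(x,t)\colon t\le s\}$, with the image of $\mu$ under $x\mapsto(x,s)$. Let $Y_s^k$ be the subtree spanned by the root and $(\xi_1,s),\ldots,(\xi_k,s)$, with the empirical measure of these $k$ points.

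\begin{lm}\label{lmtrunc}
The tree $Y_s$ is compact, and its Hausdorff distance to $\cut(\cT)$ is $H_s$. In particular, $\cut(\cT)$ is compact if and only if $H_\infty:=\lim_{s\to\infty}H_s=0$, and then $d_{\rm GHP}(Y_s,\cut(\cT))\le2H_s$. For fixed $s>0$, we have $d_{\rm GHP}(Y_s^k,Y_s)\to0$ in probability as $k\to\infty$, uniformly over all $\cT$ with $\mu(T)=1$.
\end{lm}
\begin{proof}
We may assume that $\mu(T)=1$. If $u\wedge\tau(x,y)\le s\le t$, then (\ref{dist}) gives
\begin{equation}\label{far}
\Delta((x,t),(y,u))\ge\delta(x,t)-\delta(x,s),
\end{equation}
with equality for $(y,u)=(x,s)$. This identifies the Hausdorff distance. Coupling $(x,s)$ with $(x,\infty)$ bounds the Prokhorov distance by $H_s$.

Let $\eps>0$. Call $T(x,u)$ \emph{large} if $u\in(0,s]$ is a multiple of $\eps$ and $\mu(T(x,u))\ge\eps/s$. Each large component defines one point $(x,u)$ of $Y_s$, and there are at most $(s/\eps)^2$ such points. Given $(x,t)$ with $t\le s$, let $u\le t$ be the last time at which $T(x,u)$ is large, with $u=0$ if there is none. Then $\delta(x,t)-\delta(x,u)\le\eps+s\cdot\eps/s$. So these points and the root form a $2\eps$-net, and $Y_s$ is compact. As the $Y_s$ increase and have dense union, the compactness criterion follows.

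The net lies in $Y_s^k$ with probability at least $1-(s/\eps)^2e^{-k\eps/s}$. Its size is bounded independently of $\cT$, so the law of large numbers on the cells of an associated partition also gives uniform convergence of the empirical measures.
\end{proof}

The next lemma is a version, uniform over the tree, of a comparison in \cite[Lemma 1]{BM}.

\begin{lm}\label{lmdisc}
For a weighted finite tree $\ft$ and $\cT=(\ft,w,w)$,
$$\bE[\hgt(\cut(\ft))]\le\bE H\le2\bE[\hgt(\cut(\ft))]+2\log N.$$
With probability at least $1-C/N$, there is a correspondence between $\cut(\ft)$ and $\cut(\cT)$ that matches the roots and the normalised masses and has distortion at most $C(\sqrt{\hgt(\cut(\ft))\log N}+\log N)$.
\end{lm}
\begin{proof}
Remove each vertex when it is first cut. A component $B$ lives for an exponential time of rate $w(B)$, independently of which vertex is then removed. So $\cut(\cT)$ arises from $\cut(\ft)$ by replacing each internal node $B$ by a segment of length $E_B$, with the children of $B$ attached at its far end. The $E_B$ are independent standard exponential variables, independent of $\cut(\ft)$.

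Condition on $\cut(\ft)$. Jensen's inequality gives the first bound. It also gives the second, because $\bE e^{E_B/2}=2$ implies $\bE[e^{H/2}\,|\,\cut(\ft)]\le N2^{\hgt(\cut(\ft))}$.

Match each internal node with the points of its segment, and each leaf with the far end of its parent's segment. By Bernstein's inequality, a sum of $k\ge1$ of the $E_B$ deviates from $k$ by more than $C(\sqrt{k\log N}+\log N)$ with probability at most $N^{-3}$. A union bound over the at most $N^2$ paths completes the proof.
\end{proof}

\subsection{Thinning, separators and a smoothed value}

\begin{lm}\label{lmthin}
For $s\in[0,\infty]$, $h\ge0$ and integers $k\ge1$, we have $\bP(H_{ks}>kh)\le\bP(H_s>h)^k$. In particular, if $p=\bP(H\le h)>0$, then $\|H\|_2\le\|H\|_4\le3h/p$.
\end{lm}
\begin{proof}
Write $\Pi$ as the superposition of $k$ independent Poisson processes $\Pi_i$ of intensity $\ell(dz)dt/k$. More cuts make components smaller, so $H_{ks}(\Pi)\le\min_iH_{ks}(\Pi_i)$. By a time change, each $H_{ks}(\Pi_i)$ is distributed as $kH_s$. This proves the first claim. For $s=0$, it shows that $H$ is stochastically dominated by $h$ times a geometric variable with success probability $p$, whose fourth moment is at most $24/p^4$.
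\end{proof}

\begin{lm}\label{lmsep}
Let $\pi$ be a finite Borel measure on $T$, and let $\eps>0$. There is a set $F$ with $\#F\le\pi(T)/\eps$ such that every component of $T\setminus F$ has $\pi$-measure at most $\eps$.
\end{lm}
\begin{proof}
This is the usual separator argument. Root $T$ and let $T_y$ be the subtree above $y$, including $y$. Suppose that $\pi(T)\ge\eps$. Along any chain in $\{y\colon\pi(T_y)\ge\eps\}$, the sets $T_y$ have an intersection of measure at least $\eps$. So the chain lies in an arc, and its supremum belongs to the same set. Hence this set has a maximal element $y$.

Each component of $T_y\setminus\{y\}$ is an increasing union of sets $T_z$ with $\pi(T_z)<\eps$, so it has measure at most $\eps$. Put $y$ into $F$, replace $\pi$ by its restriction to $T\setminus T_y$, and repeat until the remaining mass is less than $\eps$. This takes at most $\pi(T)/\eps$ rounds.

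A component of $T\setminus F$ is contained in or disjoint from each chosen $T_y$. Its measure is bounded in the first round in which it is contained in $T_y$, or by the final remaining mass if there is no such round.
\end{proof}

The cost and the value make sense for any $x\in T$ and any bounded Borel function $\sigma\ge0$. For such a pair, an interval $I$ and $\beta\in(0,1]$, define
$$\Lambda_y(t)=\int_{[x,y]}(t-\sigma)^+d\ell=\int_0^t\ell([x,y]\setminus S_u)du,\qquad g^\beta_I(x,\sigma)=\int_I\int_Te^{-\beta\Lambda_y(t)}\mu(dy)dt.$$
We write $g=g^1$. The quantity $g^\beta_I$ is non-increasing in $\beta$, and a change of variable gives
\begin{equation}\label{scale}
g^\beta_I(x,\sigma)=\beta^{-1}g_{\beta I}(x,\beta\sigma),\qquad\val_{s/\beta}(x,\sigma)\le\beta^{-1}\val_s(x,\beta\sigma).
\end{equation}

\begin{lm}\label{lmval}
We have $\val_s\le e\,g_{[s,\infty)}$ for $s\ge0$. Conversely, $g_{[0,\infty)}\le2\val_0$, and
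$$g_{[2s^2,\infty)}\le4\val_s+3\mu(T)/s\qquad\mbox{for }s\ge1.$$
\end{lm}
\begin{proof}
The function $t\mapsto\ell([x,y]\setminus S_t)$ is non-decreasing. Let $t_y=\sup\{t\colon t\,\ell([x,y]\setminus S_t)\le1\}$. Then
\begin{equation}\label{ty}
\val_s=\int(t_y-s)^+\mu(dy),\qquad\Lambda_y(t)\le1\ \mbox{ for }t\le t_y,\qquad\Lambda_y(t)\ge\frac t{t_y}-1\ \mbox{ for }t>t_y.
\end{equation}
The first two claims follow on integrating over $t$. For the third, a point with $t_y\ge2s$ contributes at most $2t_y\le4(t_y-s)$ to the left-hand side. A point with $t_y<2s$ contributes at most $t_y\exp(1-2s^2/t_y)\le2se^{1-s}\le3/s$.
\end{proof}

\subsection{From the three steps to Theorems \ref{thmheight}, \ref{thmcompact} and \ref{thmconv}}

\begin{proof}[Proof of Theorem \ref{thmheight}]
Step 1 and Lemma \ref{lmthin} give the upper tail bound and $\|H\|_2\le C\gamma$. Steps 2 and 3 give $\gamma\le C\,\cpc\le4C\|H\|_2$. Since $\bP(H\le2\bE H)\ge1/2$, Lemma \ref{lmthin} also gives $\bE H\le\|H\|_2\le12\bE H$. Finally, the same lemma yields $\bP(H\le h)\le3h/\|H\|_2\le Ch/\gamma$.
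\end{proof}

The bounds in Corollary \ref{corfinite} now follow from Lemma \ref{lmdisc}. For the edge rule, each cut leaves at most two components, so $\hgt(\cut(\ft))\ge\log_2(N+1)$ and the term $\log N$ can be absorbed.

\begin{proof}[Proof of Theorem \ref{thmcompact}]
The tail bounds in Theorem \ref{thmheight} settle boundedness. Step 1 and Lemma \ref{lmthin} give
\begin{equation}\label{late}
\bP\big(H_{Cks^2}>Ck(\gamma_s+\mu(T)/s)\big)\le2^{-k},\qquad s\ge1,\ k\ge1.
\end{equation}
So $\gamma_s\to0$ implies $H_\infty=0$ a.s., and $\cut(\cT)$ is compact by Lemma \ref{lmtrunc}.

Conversely, suppose that $\cut(\cT)$ is compact with positive probability. Lemma \ref{lmthin} with $s=\infty$ and $h=0$ shows that $H_\infty=0$ a.s. Then $H\le s\mu(T)+H_s$ is a.s.\ finite, so $\|H\|_2<\infty$ by the same lemma. By dominated convergence $\|H_s\|_2\to0$, and Steps 2 and 3 give $\gamma_s\to0$.
\end{proof}

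\begin{proof}[Proof of Theorem \ref{thmconv}]
We show that (i) and (ii) are both equivalent to
\begin{equation}\label{tight}
\lim_{s\to\infty}\limsup_{n\to\infty}\bP(H_s(\cT_n)>\eps)=0\qquad\mbox{for all }\eps>0.
\end{equation}
The equivalence with (i) is a leaf-tightness argument in the tradition of \cite{Ald,ALW}.

\emph{{\rm(ii)} is equivalent to {\rm(\ref{tight})}.} Applying (\ref{late}) conditionally given $\cT_n$ shows that (ii) implies (\ref{tight}). Now assume (\ref{tight}) and let $\eta>0$. Choose $s_0$ with $\bP(H_{s_0}(\cT_n)>1)\le\eta$ for all large $n$. With probability at least $1-2\eta$, we then have $\bP(H\le s_0+1\,|\,\cT_n)\ge1/2$. On this event, Lemma \ref{lmthin} and the Cauchy-Schwarz inequality give, for all $\eps>0$,
$$\bE[H_s^2\,|\,\cT_n]\le\eps^2+36(s_0+1)^2\,\bP(H_s>\eps\,|\,\cT_n)^{1/2}.$$
The last term tends to zero in probability as first $n\to\infty$ and then $s\to\infty$. Steps 2 and 3 yield (ii).

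\emph{{\rm(\ref{tight})} implies {\rm(i)}.} The tree $Y_s^k$ is a continuous function of the numbers $\delta(\xi_i,u)$, where $u$ equals $s$ or $s\wedge\tau(\xi_i,\xi_j)$, for distinct $i,j\le k$. Each of these numbers equals $\int(\tau(\xi_i,y)\wedge u)\mu(dy)$. It therefore differs in $L^2$ by at most $s/\sqrt m$ from the average of $\tau(\xi_i,\xi_l)\wedge u$ over $k<l\le k+m$. These averages are continuous functions of the array in (\ref{fragconv}). Hence $Y_s^k(\cT_n)\to Y_s^k(\cT)$ in distribution, jointly in $k$ and $s$ and jointly with (\ref{fragconv}).

Since $H_s=\sup_{i,t}(\delta(\xi_i,t)-\delta(\xi_i,s))$ a.s., the same argument gives
$$\bP(H_s(\cT)>\eps)\le\liminf_{n\to\infty}\bP(H_s(\cT_n)>\eps).$$
So $\cut(\cT)$ is a.s.\ compact. By (\ref{tight}) and Lemma \ref{lmtrunc}, taking first $s$ and then $k$ large makes $Y_s^k$ close in probability to the cut-tree, both for $\cT$ and for all $\cT_n$ with $n$ large. This proves (i) and the joint convergence.

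\emph{{\rm(i)} implies {\rm(\ref{tight})}.} Let $R_k$ be the Hausdorff distance between the cut-tree and its subtree spanned by the root and $(\xi_i,\infty)$, $i\le k$. GHP convergence implies convergence of the spaces marked by $k$ samples \cite[Proposition 10]{Mie}, so $R_k(\cT_n)\to R_k(\cT)$ in distribution. By compactness and density, $R_k(\cT)\to0$ a.s.

Suppose that $\xi_1,\ldots,\xi_{2k}$ are pairwise separated by time $s$. Then each $T(x,s)$ misses all of $\xi_1,\ldots,\xi_k$ or all of $\xi_{k+1},\ldots,\xi_{2k}$. By (\ref{far}),
$$\bP(H_s(\cT_n)>\eps)\le2\bP(R_k(\cT_n)>\eps)+\bP\Big(\max_{i<j\le2k}\tau_n(\xi_i,\xi_j)>s\Big).$$
Letting $n$, $s$ and $k$ tend to infinity in this order gives (\ref{tight}).

Finally, for weighted finite trees, the distances in $\cut(\cT_n)$ are those in $\cut(\ft_n,w,w)$ multiplied by $a_n/W_n$. By Lemma \ref{lmdisc}, if one of $\cut(\cT_n)$ and $(a_n/W_n)\cut(\ft_n)$ has tight height, then so does the other, and their GHP distance tends to zero in probability.
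\end{proof}

\section{Proofs of the three steps}\label{secsteps}

\subsection{Step 1: chaining along the fragmentation}

We first show that the component of a fixed point is unlikely to collect much more mass than the best plan of a given cost. The argument is a stopped version of Janson's moment computation \cite{Jan}.

Fix $z\in T$, a connected Borel set $K\ni z$ and $\lambda>0$. For a bounded interval $I$, put
\begin{align*}
X(I)&=\int_I\mu(T(z,t)\cap K)dt,\\
G(I)&=\sup\left\{g^{1/8}_I(z,\sigma)\colon(z,\sigma)\mbox{ is a plan},\ \sigma=0\mbox{ outside }K,\ |\sigma|\le\lambda\right\}.
\end{align*}

\begin{lm}\label{lmsample}
We have $\bP(X(I)>2G(I))\le e^{-7\lambda/8}$.
\end{lm}
\begin{proof}
Write $X=X(I)$ and $G=G(I)$, which are finite. Since $\bE X\le g_I^{1/8}(z,0)\le G$, we may assume that $G>0$.

Let $\rho$ be the measure $\mu(dy)dt$ on $K\times I$. Call $(y,t)$ \emph{alive} if $\tau(z,y)>t$, so that $X$ is the $\rho$-measure of the alive points. To a sequence $(y_i,t_i)_{i\ge1}$ in $K\times I$, associate $\sigma_0=0$ and $\sigma_k=\max_{i\le k}t_i1_{[z,y_i]}$. The first $k$ points are all alive with probability $e^{-|\sigma_k|}$, and
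$$|\sigma_k|-|\sigma_{k-1}|=\int_{[z,y_k]}(t_k-\sigma_{k-1})^+d\ell.$$
If $|\sigma_{k-1}|\le\lambda$, the integral of $\exp(-(|\sigma_k|-|\sigma_{k-1}|)/8)$ against $\rho(dy_k,dt_k)$ is therefore at most $G$. By induction,
\begin{equation}\label{Gk}
\int1_{\{|\sigma_{k-1}|\le\lambda\}}e^{-|\sigma_k|/8}d\rho^{\otimes k}\le G^k,\qquad k\ge1.
\end{equation}

On the event $\{X>2G\}$, sample the $(y_i,t_i)$ independently from $\rho/X$ restricted to the alive points. Let $\kappa=\inf\{k\colon|\sigma_k|>\lambda\}$. By Fubini's theorem and (\ref{Gk}),
$$\bP(X>2G,\ \kappa=k)\le(2G)^{-k}\int1_{\{|\sigma_{k-1}|\le\lambda<|\sigma_k|\}}e^{-|\sigma_k|}d\rho^{\otimes k}\le2^{-k}e^{-7\lambda/8}.$$
In the same way $\bP(X>2G,\ \kappa>k)\le2^{-k}$, so the case $\kappa=\infty$ has probability zero. Summing over $k\ge1$ proves the lemma.
\end{proof}

The intervals that we need are random, so we make this bound uniform in $I$.

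\begin{lm}\label{lmunif}
Let $J$ be a bounded interval. With probability at least $1-4e^{-3\lambda/8}$, all intervals $I\subseteq J$ satisfy
$$X(I)\le2G(I)+4e^{-\lambda/8}g^{1/8}_J(z,0).$$
\end{lm}
\begin{proof}
Let $U=g_J^{1/8}(z,0)$ and $k=\lceil e^{\lambda/4}\rceil$. Divide $J$ into $k$ intervals $Q$, called cells, with $g_Q^{1/8}(z,0)=U/k$. Apply Lemma \ref{lmsample} to every union of consecutive cells. The total failure probability is at most $k^2e^{-7\lambda/8}\le4e^{-3\lambda/8}$.

If $|\sigma|\le\lambda$, then $\Lambda_y(t)\ge t\ell([z,y])-\lambda$. So $g_Q^{1/8}(z,\sigma)\le e^{\lambda/8}U/k\le e^{-\lambda/8}U$ for every cell $Q$. Let $I^+$ be the union of the cells that meet $I$. Then $I^+\setminus I$ is covered by two cells, so $G(I^+)\le G(I)+2e^{-\lambda/8}U$. We conclude from $X(I)\le X(I^+)\le2G(I^+)$.
\end{proof}

By Lemma \ref{lmval}, Step 1 follows from the next proposition, with $u=0$ and with $u=2s^2$, on taking the infimum over admissible sequences.

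\begin{prop}\label{propchain}
Let $u\ge0$ and $h<\infty$. Suppose that, for some admissible sequence, all affordable plans satisfy $g_{[u,\infty)}(x,\sigma)\le h$. Then $\bP(H_{200u}>1000h)\le1/2$.
\end{prop}
\begin{proof}
Fix a horizon $R>200u$, and set $J=[200u,R)$ and $\lambda_j=40\cdot2^j$. Enumerate $D$ and add its first $j+1$ points to $A_j$. From now on, $A_j$ and $K_j$ refer to the enlarged sets, so $\#A_j\le2\cdot2^{2^j}$. We put $A_{-1}=\emptyset$ and $K_{-1}(x)=T$.

Enlarging $A_j$ shrinks $K_j(x)$. So if a plan satisfies $|\sigma|_{T\setminus K_j(x)}\le5\lambda_j$ for all $j$, then $(x,\sigma/200)$ is affordable for the original sequence. By (\ref{scale}),
\begin{equation}\label{budget}
|\sigma|_{T\setminus K_j(x)}\le5\lambda_j\ \mbox{ for all }j\ge0\qquad\Longrightarrow\qquad g_J^{1/8}(x,\sigma)\le g_J^{1/200}(x,\sigma)\le200h.
\end{equation}

\noindent\emph{Part 1: a good event.} We require the following for all $j\ge0$.
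\begin{itemize}
\item[(A)] $\tau(z,z')\,\ell([z,z'])\le\lambda_j$ for all $z,z'\in A_j$ with $\ell([z,z'])>0$, including $z=z'$.
\item[(B)] For all $z\in A_j\setminus A_{j-1}$, the conclusion of Lemma \ref{lmunif} holds with $K=K_{j-1}(z)$ and $\lambda=\lambda_j$.
\end{itemize}
The variables in (A) are standard exponential. So some requirement fails with probability at most
$$\sum_{j\ge0}\left(4\cdot4^{2^j}e^{-\lambda_j}+8\cdot2^{2^j}e^{-3\lambda_j/8}\right)\le\frac12.$$
Assume (A) and (B), and fix $x\in D$. We will show that $\int_J\mu(T(x,t))dt\le1000h$. The proposition then follows by letting $R\to\infty$.

\medskip\noindent\emph{Part 2: a chain of points.} Let $m$ be the least index with $x\in A_m$. Put $t_{-1}=0$ and
$$t_j=R\wedge\max_{z\in A_j}\tau(x,z),\qquad0\le j\le m.$$
These times are non-decreasing. Since $t_m=R\wedge\tau(x,x)$, the set $T(x,t)$ is empty for $t\in[t_m,R)$.

We choose points $z_j\in A_j$ as follows. If $j=0$ or $t_j>t_{j-1}$, take a maximiser $z$ in the definition of $t_j$. Otherwise take $z=z_{j-1}$. In both cases, let $z_j$ be the first point of $A_j$ on the arc from $x$ to $z$. Then
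\begin{equation}\label{chain1}
\tau(x,z_j)\ge t_j,\qquad[x,z_j]\setminus K_j(x)=\{z_j\}.
\end{equation}
If $t_i<R$ and $\tau(x,y)>t_i$, then $[x,y]$ contains no point of $A_i$. Hence, for $0\le i<j\le m$,
\begin{equation}\label{chain2}
[x,z_j]\subseteq K_i(x)\ \mbox{ if }t_j>t_i,\qquad z_j\in[x,z_i]\ \mbox{ if }t_j=t_i.
\end{equation}

Let $I_j=[t_{j-1},t_j)\cap J$, and suppose that $I_j\neq\emptyset$. Then $z_j\in K_{j-1}(x)$, so $z_j\notin A_{j-1}$ and $K_{j-1}(z_j)=K_{j-1}(x)$. For $t\in I_j$, we have $T(x,t)=T(z_j,t)\subseteq K_{j-1}(x)$. Apply (B), and choose a plan $(z_j,\sigma_j)$ that attains at least half of the supremum $G(I_j)$. It satisfies $|\sigma_j|\le\lambda_j$, vanishes outside $K_{j-1}(x)$, and
\begin{equation}\label{piece}
\int_{I_j}\mu(T(x,t))dt\le4g_{I_j}^{1/8}(z_j,\sigma_j)+4e^{-\lambda_j/8}\cdot200h.
\end{equation}
For the last term we used (\ref{budget}) for the plan $(z_j,0)$. Replacing $\sigma_j$ by $\sigma_j\wedge t_j$ does not change $g_{I_j}^{1/8}$, so we may assume that $\sigma_j\le t_j$. If $I_j=\emptyset$, put $\sigma_j=0$.

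\medskip\noindent\emph{Part 3: gluing the plans.} Define
$$\varphi=\max_{j\le m}t_j1_{[x,z_j]},\qquad\sigma=\varphi\vee\max_{j\le m}\sigma_j.$$
Since $\sigma_j\le t_j$ and $[x,z_j]\cup[z_j,y]=[x,z_j]\cup[x,y]$, the pair $(x,\sigma)$ is a plan. For $t\in I_j$, we have $\sigma>t$ on $[x,z_j]$, so that
$$\int_{[x,y]}(t-\sigma)^+d\ell\le\int_{[z_j,y]}(t-\sigma_j)^+d\ell\qquad\mbox{for all }y\in T.$$
The intervals $I_j$ are disjoint, and therefore
\begin{equation}\label{glue}
\sum_{j\le m}g_{I_j}^{1/8}(z_j,\sigma_j)\le g_J^{1/8}(x,\sigma).
\end{equation}

\noindent\emph{Part 4: the cost of the glued plan.} Fix $i\le m$, and consider $\sigma$ outside $K_i(x)$. There, the $\sigma_j$ with $j>i$ vanish, and those with $j\le i$ cost at most $2\lambda_i$ in total.

By (\ref{chain2}), each term of $\varphi$ with $j>i$ either vanishes outside $K_i(x)$ or is dominated by the term with index $i$. For $j\le i$, the arc $[x,z_j]$ is covered by $[z_j,z_{j+1}],\ldots,[z_{i-1},z_i]$ and $[z_i,x]$. By (\ref{chain1}) and the monotonicity of $(t_j)$,
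$$\varphi\le\sum_{j<i}t_j1_{[z_j,z_{j+1}]}+t_i1_{\{z_i\}}\qquad\mbox{outside }K_i(x).$$
Also by (\ref{chain1}), $\tau(z_j,z_{j+1})\ge t_j$ and $\tau(z_i,z_i)\ge t_i$. So (A) bounds the cost of the right-hand side by $\sum_{j<i}\lambda_{j+1}+\lambda_i\le3\lambda_i$.

We have shown that $|\sigma|_{T\setminus K_i(x)}\le5\lambda_i$ for $i\le m$. This extends to $i>m$, because $K_m(x)=\emptyset$. Combining (\ref{budget}), (\ref{piece}) and (\ref{glue}), we obtain
$$\int_J\mu(T(x,t))dt\le800h+800h\sum_{j\ge0}e^{-5\cdot2^j}\le1000h.\qedhere$$
\end{proof}

\subsection{Step 2: admissible sequences from a greedy selection}

We try to select valuable plans one after another, each overlapping little with its predecessors. If we can continue for long enough, their empirical measure shows that $\cpc_s$ is large. If we cannot, the obstruction provides an admissible sequence.

The first lemma holds in any measure space $(E,\pi)$. Put $\eps_j=4^{-2^j}$ and $L_j=2^{j+2}/\eps_j$. Fix an integer $j_*\ge0$, and let $M=4/\eps_{j_*}$. For measurable sets $P_1,P_2,\ldots$ of measure at most $2^{j_*}$, define
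$$p_k=\frac1M\sum_{l<k}1_{P_l},\qquad B_j^k=\{p_k\ge\eps_j\},\qquad1\le k\le M.$$
Call $P_k$ \emph{fresh} if $\pi(P_k\cap B_j^k)\le2^j$ for all $j\ge0$. This inequality is automatic for $j\ge j_*$.

\begin{lm}\label{lmgreedy}
There is a universal $\theta\in(0,1]$ such that the following hold.
\begin{enumerate}
\item[\rm(a)] If $P_1,\ldots,P_{k-1}$ are fresh, then $\pi(B_j^k)\le L_j$ for all $j\le j_*$.
\item[\rm(b)] If $P_1,\ldots,P_M$ are fresh, then $M^{-2}\sum_{k,l\le M}\exp(\theta\pi(P_k\cap P_l))\le2$.
\end{enumerate}
\end{lm}
\begin{proof}
(a) A point of $B_j^k$ lies in $P_l$ for at least $M\eps_j$ indices $l<k$. It lies outside $B_{j+1}^l$ for at most $M\eps_{j+1}+1$ of them. Since $\eps_{j+1}\le\eps_j/4$ and $M\eps_j\ge4$, at least $M\eps_j/2$ indices remain. Integrating over $B_j^k$ gives
$$\tfrac12M\eps_j\,\pi(B_j^k)\le\sum_{l<k}\pi(P_l\cap B_{j+1}^l)\le M2^{j+1}.$$

(b) Fix $k$ and $j$. If $\pi(P_k\cap P_l)>2^j+1$, then $\pi((P_k\cap P_l)\setminus B_j^k)>1$. Hence
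\begin{align*}
\frac1M\#\{l<k\colon\pi(P_k\cap P_l)>2^j+1\}&\le\int_{P_k\setminus B_j^k}p_k\,d\pi\le\sum_{i\ge j}\eps_i\,\pi(P_k\cap B_{i+1}^k)\\
&\le\sum_{i\ge j}2^{i+1}\eps_i\le2^{j+2}\eps_j.
\end{align*}
It follows that
$$\frac1M\sum_{l<k}e^{\pi(P_k\cap P_l)/2}\le e+\sum_{j\ge0}e^{2^j+1/2}\,2^{j+2}\,4^{-2^j}=:C_0<\infty.$$
In the double sum, the diagonal contributes at most $M^{-1}\exp(2^{j_*}/2)\le1$. By symmetry, $M^{-2}\sum_{k,l}e^{\pi(P_k\cap P_l)/2}\le2C_0+1$. Jensen's inequality gives (b) for the $\theta$ with $(2C_0+1)^{2\theta}=2$.
\end{proof}

From now on, let $E=T\times(0,\infty)$ and $\pi(dy,dt)=\ell(dy)dt$. Put $P_\sigma=\{(y,t)\colon t<\sigma(y)\}$, so that $\pi(P_\sigma\cap P_{\sigma'})=|\sigma\wedge\sigma'|$. A \emph{test} is a sequence of measurable functions $q_j\colon E\to[0,1]$ with $\int q_j\,d\pi\le L_j$, $j\ge0$. It \emph{rejects} $\sigma$ if $\int_{P_\sigma}q_j\,d\pi\ge2^j$ for some $j$.

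\begin{lm}\label{lmtest}
For every test, there is an admissible sequence with the following property. If $x\in T$ and a Borel function $\sigma\ge0$ satisfy $|\sigma|_{T\setminus K_j(x)}\le2^j$ for all $j$, then the test does not reject $\sigma/16$.
\end{lm}
\begin{proof}
Let $\pi_j$ be the projection of $q_j\,d\pi$ to $T$. Lemma \ref{lmsep} gives a set $F_j$ of at most $4L_j$ points such that all components of $T\setminus F_j$ have $\pi_j$-measure at most $1/4$. Put $A_0=A_1=A_2=\emptyset$ and $A_{j+3}=F_0\cup\cdots\cup F_j$. This sequence is admissible, since $\#A_{j+3}\le2^{j+5}4^{2^j}\le2^{2^{j+3}}$. For $x$ and $\sigma$ as in the statement,
$$\int_{P_{\sigma/16}}q_j\,d\pi\le\frac1{16}|\sigma|_{T\setminus K_{j+3}(x)}+\pi_j(K_{j+3}(x))\le2^{j-1}+\frac14<2^j.\qedhere$$
\end{proof}

\begin{prop}\label{propdual}
With $\beta=\theta/16$, we have $\gamma_{s/\beta}\le\beta^{-1}\cpc_s$ for all $s\ge0$.
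\end{prop}
\begin{proof}
We may assume that $\cpc_s<\infty$. Let $\cP$ be the set of plans $(x,\sigma)$ with $\val_s(x,\theta\sigma)>\cpc_s$. We claim that a single test rejects all of them.

First let $\cP_0\subseteq\cP$ be finite, and choose $j_*$ so that all costs in $\cP_0$ are at most $2^{j_*}$. Select plans $(x_k,\sigma_k)\in\cP_0$ one after another, allowing repetitions, so that each $P_k=P_{\sigma_k}$ is fresh. Suppose that $M$ selections were possible. By Lemma \ref{lmgreedy}(b), the empirical measure of the plans $(x_k,\theta\sigma_k)$ would be allowed in the definition of $\cpc_s$. Its mean value would exceed $\cpc_s$, which is impossible. So at some stage $k\le M$ there is no fresh choice. Put $q_j=1_{B_j^k}$ for $j<j_*$, and $q_j=0$ otherwise. By Lemma \ref{lmgreedy}(a), this is a test, and it rejects all of $\cP_0$.

Each set $\{q\colon0\le q\le1,\ \int q\,d\pi\le L_j\}$ is convex, closed and bounded in $L^2(\pi)$, hence weakly compact. So the space of tests is compact in the product of the weak topologies. The tests that reject a given plan form a closed set, because $1_{P_\sigma}\in L^2(\pi)$ and only the finitely many $j$ with $2^j\le|\sigma|$ matter. We have just shown that these closed sets, indexed by $\cP$, have the finite intersection property. This proves the claim.

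Apply Lemma \ref{lmtest} to a test that rejects all of $\cP$. If $(x,\sigma)$ is affordable for the resulting sequence, then $(x,\sigma/16)\notin\cP$, that is, $\val_s(x,\beta\sigma)\le\cpc_s$. Now (\ref{scale}) gives $\val_{s/\beta}(x,\sigma)\le\beta^{-1}\cpc_s$.
\end{proof}

This completes Step 2.

\subsection{Step 3: the second moment bound}

\begin{prop}\label{propsecond}
Let $\nu$ be a finitely supported probability measure on pairs $(x,\sigma)$, where $\sigma\ge0$ is a bounded Borel function with $|\sigma|<\infty$. If $\iint e^{|\sigma\wedge\sigma'|}d\nu\,d\nu\le2$, then $\int\val_s\,d\nu\le4\|H_s\|_2$.
\end{prop}
\begin{proof}
Let $Z_\sigma=e^{|\sigma|}1_{\{\Pi\cap P_\sigma=\emptyset\}}$ and $Z=\int Z_\sigma\,d\nu$. The avoidance probabilities of $\Pi$ give
$$\bE[Z_\sigma Z_{\sigma'}]=e^{|\sigma|+|\sigma'|-|\sigma\vee\sigma'|}=e^{|\sigma\wedge\sigma'|},\qquad\bE[Z_\sigma1_{\{\tau(x,y)>t\}}]=e^{-\Lambda_y(t)}.$$
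Hence $\bE Z^2\le2$, and
$$g_{[s,\infty)}(x,\sigma)=\bE\left[Z_\sigma\int_s^\infty\mu(T(x,t))dt\right]\le\bE[Z_\sigma H_s].$$
By Lemma \ref{lmval} and the Cauchy-Schwarz inequality, $\int\val_s\,d\nu\le e\,\bE[ZH_s]\le e\sqrt2\,\|H_s\|_2$.
\end{proof}

This completes Step 3, and with it the proofs of the three theorems.

\section{Edge cut-trees under volume bounds}\label{secvol}

\begin{proof}[Proof of Corollary \ref{corvol}]
(a) Here $\mu=\ell=w$ is the counting measure on edge midpoints. Let $v(r)=\min\{N,rf(r)\}$ and $Q=\int_1^\infty v(r)r^{-2}dr$. Since $f\ge V(1)\ge1$, we have $Q\ge1+\log N$.

Put $m_{-1}=N$ and $m_j=N2^{-2^j}$ for $j\ge0$. By Lemma \ref{lmsep}, there is a set $F_j$ of at most $2^{2^j}$ points whose removal leaves components of mass at most $m_j$. Let $A_0=A_1=\emptyset$, and let $A_{j+2}$ consist of $F_0\cup\cdots\cup F_j$ and the branch points of the subtree that these points span. This sequence is admissible, and each component of $\ft\setminus A_{j+2}$ has at most two boundary points.

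Let $(x,\sigma)$ be affordable, and write $K^j=K_{j+2}(x)$. If $m_j<1$, then $K^j$ contains no midpoint. Taking the first such $j$ gives $|\sigma|\le C(1+\log N)$. For $t>1$, all midpoints counted in the value lie in $S_t$. So these times contribute at most $|\sigma|$ to the value.

For $t\le1$, set $r=1/t$. We claim that, for every $j\ge0$,
\begin{equation}\label{cover}
\mu\{y\colon\ell([x,y]\setminus S_t)\le r\}\le m_j+\big(2+t\,\ell(S_t\setminus K^j)\big)v(6r).
\end{equation}
The set $K^j$ contributes at most $m_j$. Its complement has at most two components. Let $U$ be one of them, let $u$ be the point of $U$ nearest to $x$, and let $S=(S_t\cap U)\cup\{u\}$. This set is connected, and every midpoint in $U$ counted in (\ref{cover}) is within distance $2r$ of it. Take a maximal subset of $S$ with mutual distances greater than $4r$. If it has two or more points, then the balls of radius $2r$ around them are disjoint, and each contains at least $r$ midpoints of $S$. So it has at most $1+t\,\ell(S_t\cap U)$ points. The balls of radius $6r$ around them cover all the midpoints in question, which proves (\ref{cover}).

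Define $\alpha(m)=\sup\{v(r)/r\colon r\ge1,\ v(r)\le m\}$, with $\sup\emptyset=0$. We use (\ref{cover}) with the least $j\ge0$ such that $m_j\le v(6/t)$. Then $v(6/t)\le m_{j-1}$, so $t\,v(6/t)\le6\min\{\alpha(m_{j-1}),f(6/t)\}$. Since $\int_0^\infty\ell(S_t\setminus K^j)dt\le2^{j+2}$, we obtain for $0\le s\le1$
\begin{equation}\label{volbound}
\gamma_s\le C(1+\log N)+3\int_s^1v(6/t)dt+24\sum_{j\ge0}2^j\min\{\alpha(m_{j-1}),f(6/s)\},
\end{equation}
where $f(\infty)=\infty$. The first two terms are at most $CQ$.

To bound the sum, suppose that $v(r)\le m\le N$. By the monotonicity of $f$, we have $v(u)\ge m$ for all $u\ge mr/v(r)$. Hence $\alpha(m)\le\int_1^\infty m1_{\{v(u)\ge m\}}u^{-2}du$. As $\alpha$ is non-decreasing,
$$\sum_{j\ge0}2^j\alpha(m_{j-1})\le4\sum_{i\ge0}\alpha(N2^{-i})\le8Q.$$
So $\gamma\le CQ$, and Corollary \ref{corfinite} gives (a).

(b) Let $\cT_n=(\ft_n,w/N_n,w/a_n)$. In any bi-measure tree, given the samples, the probability that $\tau(\xi_i,\xi_j)>t_{ij}$ for all $i<j\le k$ is
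$$\exp\Big(-\int_0^\infty\ell\Big(\bigcup_{t_{ij}>t}[\xi_i,\xi_j]\Big)dt\Big).$$
The length of such a union is a continuous function of the distances between the samples. In $\cT_n$, its measure differs from its rescaled length by $O(1/a_n)$. Hence (\ref{fragconv}) holds jointly with the GP convergence. Tightness of $(Z_n)$ shows that $\xi_1\ne\xi_2$ a.s.\ in $\cT$, so $\tau(\xi_1,\xi_2)<\infty$.

Fix $z$ and work on the event $\{Z_n\le z\}$. As $V_n(1)\ge1$, we have $a_n^{1+\eta}\le zN_n$. So $N_n\to\infty$ and $(a_n/N_n)\log N_n\to0$. We may take $f(r)=z(N_n/a_n)(r/a_n)^\eta$, for which
$$\alpha(m)\le z^{1/(1+\eta)}\frac{N_n}{a_n}\left(\frac m{N_n}\right)^{\eta/(1+\eta)}.$$
By scaling, $\gamma_s(\cT_n)=(a_n/N_n)\gamma_{s/a_n}(\ft_n,w,w)$. So (\ref{volbound}) gives, as $n\to\infty$,
$$\gamma_s(\cT_n)\le o(1)+C's^{-\eta}+C'\sum_{j\ge0}2^j\min\{2^{-c'2^j},s^{-\eta}\},$$
with $C',c'>0$ depending only on $z$ and $\eta$. The last two terms tend to zero as $s\to\infty$. Since $z$ is arbitrary, Theorem \ref{thmconv} applies.
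\end{proof}

The bound in (a) is sharp up to a constant whenever the balls around a single point $x$ have volumes comparable to $v(r)$. Indeed, $\gamma\ge\val_0(x,0)$, which is then of order $Q$.

\begin{ex}\label{exust}\rm
Let $B(y,r)$ be the intrinsic ball in the uniform spanning tree of $\bZ^2$. Let $\ft_n=B(0,n)$ and $a_n=n$. By \cite[Theorem 1.2]{BaM} and the growth estimate for loop-erased random walk in \cite[(1.1)]{BCK}, we have, for $r,\lambda\ge1$,
$$\bP(\#B(0,r)\ge\lambda r^{8/5})\le Ce^{-c\lambda^{1/3}},\qquad\bP(\#B(0,r)\le r^{8/5}/\lambda)\le Ce^{-c\lambda^{1/9}}.$$
There are $V_n(r)$ vertices of $\ft_n$ within distance $3r$ of each other. By translation invariance and the Cauchy-Schwarz inequality,
$$\bE[V_n(r)^3]\le\bE\sum_{y\in B(0,n)}(\#B(y,3r))^2=\bE\left[\#B(0,n)\,(\#B(0,3r))^2\right]\le Cn^{8/5}r^{16/5}.$$
So $\bE[(V_n(r)/n^{8/5})^3]\le C(r/n)^{16/5}$. Sum over dyadic $r\le2n$, and use that $n^{8/5}/N_n$ is tight and $V_n\le N_n$. This shows that $(Z_n)$ is tight for every $\eta<1/15$. Hence $(n/N_n)\cut(\ft_n)$ converges in GHP along every sequence along which $\ft_n/n$ converges in GP, and the limit is the cut-tree of the limiting tree. The scaling factor $N_n/n$ is of order $n^{3/5}$. For scaling limits of the spanning tree itself, see \cite{BCK}.
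\end{ex}

\appendix
\section{Appendix: computing $\gamma$ in polynomial time}\label{appalg}

We complete the proof of Corollary \ref{corfinite} by running the selection of Step 2 as an algorithm. Let $\ft$ have $n\ge2$ vertices, and let $j_*$ be minimal with $2^{2^{j_*}}\ge n$. Then $M=4/\eps_{j_*}\le4n^4$. For $k=1,\ldots,M$, given fresh sets $P_1,\ldots,P_{k-1}$, do the following.
\begin{enumerate}
\item Form the test with $q_j=1_{B_j^k}$ for $j<j_*$ and $q_j=0$ otherwise. Construct an admissible sequence as in Lemma \ref{lmtest}, taking $F_j$ to be the whole vertex set for $j\ge j_*$. If $\ft$ is rooted at a vertex, the other $F_j$ also consist of vertices.
\item For each $x$, maximise $\sum_yw_yu_y$ over non-negative vectors $(u_y)$ and $(\sigma_v)$ indexed by the vertices of positive weight, subject to
$$\sum_{v\in[x,y]}w_v(u_y-\sigma_v)^+\le1\ \mbox{ for all }y,\qquad\sum_{v\notin K_j(x)}w_v\sigma_v\le2^j\ \mbox{ for }j\le j_*+3.$$
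This is a linear programme, once we add a variable for each positive part. It suffices to let $x$ range over the vertices and one interior point of each edge.
\item Let $h_k$ be the largest optimum, attained by $(x_k,\sigma_k)$, and put $P_k=P_{\sigma_k/16}$.
\end{enumerate}
The constraint for $j=j_*+3$ gives $\pi(P_k)\le2^{j_*}$, and $P_k$ is fresh by Lemma \ref{lmtest}. The algorithm returns $\min_kh_k$.

By (\ref{ty}), the best objective for given $(x,\sigma)$ lies between $\val_0(x,\sigma)$ and $2\val_0(x,\sigma)$. Every affordable plan is feasible, so $h_k\ge\gamma$ for all $k$. Conversely, let $\beta=\theta/16$. By (\ref{scale}), Lemma \ref{lmgreedy}(b), Proposition \ref{propsecond} and the proof of Theorem \ref{thmheight},
$$\min_kh_k\le\frac2{\beta M}\sum_{k=1}^M\val_0(x_k,\beta\sigma_k)\le\frac8\beta\|H\|_2\le C\gamma.$$

The algorithm solves $O(n^5)$ linear programmes with $O(n^2)$ variables each. Their coefficients are input weights and powers of two, so they have optimal solutions whose bit size is polynomial, uniformly in $k$. Each fibre of $B_j^k$ is an interval whose endpoint is zero or an order statistic of the numbers $\sigma_l(v)/16$, $l<k$. So the separators can also be computed in polynomial time.\hfill$\square$

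\end{document}
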